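\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]

\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\xaw}{\xi_{\mathrm{aware}}}
\newcommand{\xun}{\xi_{\mathrm{unaware}}}
\newcommand{\xad}{\xi_{\mathrm{adaptive}}}

\title{The Value of Knowing the Arrival Order\\ under a Fixed Feasibility Constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A guarantee for Bayesian online selection may assume that the arrival order is known, that it is fixed but unknown, or that it is chosen adaptively. We ask how far apart these three models can be on one and the same downward-closed constraint.

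For online contention resolution they are essentially equivalent. If a $c$-selectable scheme exists for each known order, then a single scheme is $\Omega\big(c\cdot\frac{\log\log(1/c)}{\log(1/c)}\big)$-selectable against all adaptive orders. This holds for every constraint, with no dependence on the number of elements.

For prophet inequalities they are not equivalent. We construct a constraint on $n$ elements whose competitive ratio is constant for all distributions and all known orders, but is $O\big(\frac{\log\log n}{\log n}\big)$ when the order is unknown. A second constraint separates unknown orders from adaptive orders by the same factor. Conversely, for every constraint, passing from known to adaptive orders costs a factor of $O\big(\frac{\log n}{\log\log n}\big)$ for two-point distributions, which matches both separations, and $O(\log n)$ for arbitrary distributions.
\end{abstract}

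\section{Introduction}

In a combinatorial prophet inequality, elements with independent random values arrive one at a time. An algorithm that knows the distributions accepts or rejects each element on the spot, and the accepted set must satisfy a feasibility constraint $\cf$. Its competitive ratio compares its expected value to that of a prophet, who picks the best feasible set in hindsight. The ratio is $1/2$ for a single choice \cite{KS77} and for matroids \cite{KW19}. The main general tool for proving such results is an online contention resolution scheme (OCRS) \cite{FSZ21}.

Results in this area differ in what they assume about the arrival order. The optimal matroid OCRS of Lee and Singla \cite{LS18} is given the order in advance. Other schemes are analyzed for an order that is fixed before the process starts \cite{Alaei14,EFGT22}. The matroid prophet inequality of \cite{KW19} allows an adversary who chooses each arrival after seeing the past.

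Ezra, Feldman, Gravin and Tang \cite{EFGT23} proposed to measure the value of knowing the order by comparing order-unaware and order-aware algorithms on each order separately. Ezra and Garbuz \cite{EG23} showed that this \emph{order-competitive ratio} can be $O(\log\log n/\log n)$ under downward-closed constraints. Their result says that an order-unaware algorithm may fail to profit from a favorable order. It does not say whether knowing the order improves the guarantee that holds over all orders. Bounds for the worst downward-closed constraint do not answer this either. That ratio is $\Theta(\log\log n/\log^2 n)$ \cite{Zhang26}, and it is already $\widetilde O(1/\log^2 n)$ when the order is known \cite{RS26}.

This paper asks the question for each constraint separately. \emph{If $\cf$ has a good prophet inequality, or a good OCRS, for every known order, must it have one when the order is unknown, or adaptive?}

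\subsection{Our Contribution, Techniques, and Challenges}

All constraints in this paper are downward-closed. For $z\ge1$ we write
\[
\lambda(z)=\frac{\ln(16z)}{\ln\ln(16z)},
\]
which is an increasing function of order $\log z/\log\log z$.

We first consider contention resolution. Here each element $e$ is active with probability $x_e$, and a scheme is $c$-selectable if it selects every $e$ with probability at least $cx_e$.

\paragraph*{Result A (Theorem~\ref{thm:ocrs}):} If $(\cf,x)$ has a $c$-selectable OCRS for every known order, then it has a single OCRS that is $\Omega(c/\lambda(1/c))$-selectable against every adaptive adversary.

\medskip
In particular, the constraints that admit constant selectability are the same in all three models. The loss $\lambda(1/c)$ is optimal over pairs $(\cf,x)$ (Corollary~\ref{cor:tight}). The same method applies to prophet inequalities, with a loss that depends on $n$.

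\paragraph*{Result B (Theorem~\ref{thm:prophet}):} If $\cf$ has competitive ratio $\alpha$ for known orders, then against adaptive adversaries it has ratio $\Omega(\alpha/\lambda(n))$ for two-point distributions, and $\Omega(\alpha/\log n)$ for arbitrary distributions.

\medskip
The difficulty in Results A and B is that the algorithms for different orders may be unrelated to each other. We use only one of them, for the order in which light elements come first, and we use it only to certify a property of $\cf$. We repeatedly delete feasible sets that contain a small subset with few extensions. A direct union bound over such subsets fails, because there are far too many ways to choose their light elements. We instead fix the \emph{entire} light part of the feasible set. In the chosen order, the light part of the algorithm's output is independent of the heavier values, so fixing it costs nothing in the union bound. Hence a valuable set survives. The surviving sets define a Gibbs distribution that can be sampled online in any order.

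We next ask whether the dependence on $n$ in Result B is necessary. The existing construction does not show this.

\begin{example}[\cite{EG23}]
The elements are the non-root nodes of a $k$-ary tree of depth $k$, and a set is feasible if it lies on one root-to-leaf path. Each value is $1$ with probability $1/k$ and $0$ otherwise. If the layers arrive from the top down, an algorithm obtains $\Omega(k)$. If they arrive from the bottom up, the first selection determines all possible later ones, and even an order-aware algorithm obtains at most $2$. So the competitive ratio of this constraint is $\Theta(1/k)$ in all three models.
\end{example}

A separation needs a constraint that has no bad known order under \emph{any} distributions. This is demanding, since the distributions can isolate any part of the constraint by setting all other values to zero.

\paragraph*{Result C (Theorem~\ref{thm:sep1}):} There is a constraint with a constant competitive ratio for all distributions and all known orders, on which no order-unaware algorithm has ratio better than $O(1/\lambda(n))$, even for binary values.

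\paragraph*{Result D (Theorem~\ref{thm:sep2}):} There is a constraint on which order-unaware algorithms have a constant competitive ratio for all distributions and all fixed orders, while the ratio against an adaptive adversary is $O(1/\lambda(n))$, even for binary values.

\medskip
By Result B, both separations are optimal for two-point distributions. For Result C we split the elements into groups. For every ordering of the groups we build many trees whose nodes are labeled by random elements, and we make their paths feasible. An order-aware algorithm walks down a tree that fits the arrival order. An order-unaware algorithm is tied to one tree after a few selections, and the remaining groups then arrive in an order unrelated to that tree. The forest has far more nodes than there are elements, so distributions can single out only polynomially many paths. This lets us bound the prophet under all distributions at once. Result D uses the same construction with one group.

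Our results are information-theoretic. We make no claim about running time, and the absolute constant in Results A and B is very large.

\subsection{Further Related Work}

\paragraph*{Knowledge of the order.}
Besides \cite{EFGT23,EG23}, the order-competitive ratio has been studied for online matching \cite{STW25}. Result C strengthens the downward-closed bound of \cite{EG23}, and its use of trees traversed in the wrong order comes from that paper. For laminar matroids, Jiang \cite{Jiang26} shows that non-adaptive algorithms lose nothing in the worst case by not knowing the order.

\paragraph*{Contention resolution.}
Offline schemes are due to Chekuri, Vondr\'ak and Zenklusen \cite{CVZ14}. Feldman, Svensson and Zenklusen \cite{FSZ21} introduced online schemes, and distinguished adversaries that fix the order, adaptive ones, and almighty ones that also see the future. Dinev and Weinberg \cite{DW24} separate the first from the last in the lower-order term for uniform matroids. We know of no earlier unbounded separation, on a fixed constraint, among the three models studied here. The duality between schemes and weighted guarantees is from \cite{CVZ14,LS18}. Aminian, Niazadeh and Nuti \cite{ANN26} introduced \emph{stationary} schemes, whose output distribution does not depend on the order, and built them from maximum-entropy distributions for several specific constraints. Claim~\ref{cl:gibbs} is a form of their idea. Result A shows that stationary schemes suffice for every constraint, up to the stated loss.

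\paragraph*{Downward-closed constraints.}
The first impossibility result is in \cite{BIK07}, and the first algorithms, based on a union bound over small selected sets, are due to Rubinstein \cite{Rub16}. Rubinstein and Singla \cite{RS26} explained why this union bound fails across value scales, and identified the light-first order as the hard one. They also used random codes and tree codes \cite{Sch96} to build constraints. Zhang \cite{Zhang26} obtained the tight worst-case bounds. Lemma~\ref{lem:prune} shows that the light-first order is approximately the hardest one for every two-point instance.

\section{Model}

An instance consists of a set $E$ of $n$ elements, a downward-closed family $\cf\subseteq2^E$, and independent values $v_e\ge0$ with known distributions and finite means. We assume that all singletons are feasible and that the values are not all almost surely zero. For a vector $y$ we write $y(S)=\sum_{e\in S}y_e$ and $y^S=\prod_{e\in S}y_e$.

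When an element arrives, its identity and value are revealed, and the algorithm selects or discards it for good. The selected set must stay in $\cf$. The prophet's value is $\opt=\Ex[\max_{S\in\cf}v(S)]$, and $\opt_\pi$ is the best expected value of an algorithm that knows that the order is $\pi$.

We define three competitive ratios of $\cf$. Each is the infimum, over distributions, of the best fraction of $\opt$ that a randomized algorithm can guarantee in expectation.
\begin{itemize}
\item For $\xaw(\cf)$, the order is fixed by an adversary and is given to the algorithm.
\item For $\xun(\cf)$, the order is fixed by an adversary and is not given to the algorithm.
\item For $\xad(\cf)$, the adversary chooses each arriving element after seeing all earlier values, decisions and coin flips.
\end{itemize}
Clearly $\xaw\ge\xun\ge\xad$.

An instance is \emph{two-point} if $v_e=w_e$ with probability $x_e$, in which case $e$ is \emph{active}, and $v_e=0$ otherwise. For such an instance we put $W=\sum_ew_ex_e$. An OCRS for $(\cf,x)$ sees only which elements are active and selects only active elements. It is \emph{$c$-selectable} if it selects each $e$ with probability at least $cx_e$. Usually $x$ is taken in the polytope $P_\cf$ spanned by the indicator vectors of feasible sets. We allow any $x\in[0,1]^E$.

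Let $M=\Ex[\max_ev_e]$ and $\Phi=\max_{S\in\cf}\Ex[v(S)]$. The following facts are standard.

\begin{claim}\label{cl:basic}
Against an adaptive adversary, one can obtain expected value $\Phi$, and also $M/2$. If all sets of size at most $K$ are feasible and $\tau>0$ solves $\sum_e\Ex[(v_e-\tau)^+]=K\tau$, one can obtain $K\tau$. Moreover, $\sum_e\Ex[v_e\mathbf 1\{v_e>2M\}]\le2M$.
\end{claim}

\begin{proof}
Selecting a fixed set gives $\Phi$. Next, select the first $K$ values above $\tau$, and let $p$ be the probability that $K$ are selected. Each element finds room with probability at least $1-p$, independently of its own value. The expected value is thus at least $pK\tau+(1-p)\sum_e\Ex[(v_e-\tau)^+]=K\tau$. For $K=1$ we have $M\le2\tau$. Finally, with probability at least $1/2$ no value other than $v_e$ exceeds $2M$, so $M\ge\frac12\sum_e\Ex[v_e\mathbf 1\{v_e>2M\}]$.
\end{proof}

For a nonempty downward-closed $\ch\subseteq\cf$ and $y\in[0,1]^E$, the \emph{Gibbs distribution} of $(\ch,y)$ gives each $A\in\ch$ probability proportional to $y^A$.

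\begin{claim}\label{cl:gibbs}
Suppose that each $e$ is active independently with probability $y_e$. There is an algorithm that selects only active elements and whose output, against every adaptive adversary, has the Gibbs distribution $\mu$ of $(\ch,y)$. Moreover, for $A\sim\mu$,
\begin{equation}\label{eq:gibbs}
\Pr[e\in A]=y_e\Pr[e\notin A\text{ and }A\cup\{e\}\in\ch].
\end{equation}
\end{claim}

\begin{proof}
For $e\notin A$, the probability $\mu(A\cup\{e\})$ equals $y_e\mu(A)$ if $A\cup\{e\}\in\ch$, and is zero otherwise. This gives~\eqref{eq:gibbs}. It also shows that the probability $p$ that a sample of $\mu$ contains the arriving element $e$, given that it agrees with the decisions so far, is at most $y_e$. If $e$ is active, select it with probability $p/y_e$. Given the whole history, $e$ is then selected with probability $p$. Hence, for each fixed $A$, the quantity $\mu(A\mid\text{decisions so far})$ is a martingale. It starts at $\mu(A)$ and ends at the indicator that the output is $A$.
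\end{proof}

\section{From Known Orders to Adaptive Orders}

In this section we prove the statement behind Results A and B. It compares a Gibbs distribution to the order-aware optimum in the worst order.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following holds for every two-point instance. Let $V_*=\min_\pi\opt_\pi$. For some downward-closed $\ch\subseteq\cf$, the Gibbs distribution of $(\ch,x)$ has expected weight at least
\[
\frac{V_*}{C\,\lambda(W/V_*)}.
\]
\end{theorem}

The main step is the following lemma.

\begin{lemma}\label{lem:prune}
Consider a two-point instance whose weights are powers of two, the largest being $\omega$. Let $V=\opt_\pi$ for an order $\pi$ in which the weights are non-decreasing. Suppose that
\[
\Delta\ge \frac WV,\qquad \rho\ge10^{20},\qquad \Lambda\ge\max\Big\{10,\frac{20\ln(4\Delta)}{\ln\rho}\Big\},\qquad V\ge32\Lambda\omega .
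\]
Then there is a downward-closed $\ch\subseteq\cf$ such that, for every $\eta\in(0,1]$, the Gibbs distribution of $(\ch,\eta x)$ has expected weight at least $\frac V{16}\min\{\frac1{2\Lambda},\frac\eta\rho\}$.
\end{lemma}

\begin{proof}
For $t\ge1$, let $\omega_t=2^{1-t}\omega$ and let \emph{level} $E_t$ be the set of elements of weight $\omega_t$. For a set $S$ we write $S_t=S\cap E_t$, and we define $S_{\le t}$ and $S_{>t}$ accordingly. Let $R$ be the set of active elements, and let $O\subseteq R$ be the output of an optimal algorithm for $\pi$. Since $E_{>t}$ arrives before $E_{\le t}$,
\begin{equation}\label{eq:indep}
O_{>t}\text{ is independent of }R_{\le t}.
\end{equation}

The first claim uses a second-moment argument in the spirit of \cite{AGS14}.

\begin{claim}\label{cl:pz}
$\Pr[w(O)\ge V/2]\ge1/12$.
\end{claim}

\begin{proof}
Let $Y_i$ be the reward from the $i$-th arrival. Given any history of the first $i$ arrivals, the expected later reward is at most $V$. Indeed, another algorithm could discard these arrivals and then act as if that history had occurred. Thus
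\[
\Ex[w(O)^2]=\sum_i\Ex[Y_i^2]+2\sum_i\Ex\Big[Y_i\sum_{j>i}Y_j\Big]\le\omega V+2V^2\le3V^2 .
\]
The claim follows from the Paley--Zygmund inequality.
\end{proof}

The \emph{profile} of a set $S$ is the sequence $s=(|S_t|)_{t\ge1}$. Level $t$ is \emph{good} for $s$ if
\begin{equation}\label{eq:good}
4s_t\ \ge\ \sum_{u<t}s_u+4\Lambda t+\frac{x(E_{\le t})}{4\Delta}.
\end{equation}
We have $\sum_t\omega_t\sum_{u<t}s_u\le w(S)$, $\sum_tt\omega_t\le4\omega$ and $\sum_t\omega_tx(E_{\le t})\le2W$. So the levels that are not good contribute at most $w(S)/4+4\Lambda\omega+V/8\le w(S)/4+V/4$ to $w(S)$. It follows that
\begin{equation}\label{eq:goodvalue}
w(S)\ge V/2\quad\Longrightarrow\quad\sum_{t\text{ good}}\omega_ts_t\ge V/8 .
\end{equation}

We now delete sets from $\cf$ by a deterministic process. A \emph{cell} is a tuple $(s,t,B,A)$ in which $t$ is good for the profile $s$, $B\subseteq E_{>t}$, $A\subseteq E_{\le t}$ and $|A|\le5s_t/\Lambda$. Its \emph{members} are the sets $S\in\cf$ with profile $s$ that satisfy $S_{>t}=B$ and $S\supseteq A$. Its \emph{neighborhood} is the union of $S_t\setminus A$ over its members that have not yet been deleted. As long as some cell has an undeleted member and a neighborhood $\Gamma$ with $x(\Gamma)<s_t/\rho$, we pick such a cell and delete all its members. Each cell is picked at most once. The sets left at the end are the \emph{survivors}.

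\begin{claim}\label{cl:survive}
$\Pr[O\text{ is deleted}]<1/12$.
\end{claim}

\begin{proof}
Consider a cell $(s,t,B,A)$ that is picked. Let $\Gamma$ be its neighborhood at that moment, and put $\sigma=s_t$. If $O$ is deleted in this step, then $O_{>t}=B$, $A\subseteq R$, and $|R\cap\Gamma|\ge\sigma-|A|\ge\sigma/2$. These three events are independent, by~\eqref{eq:indep} and because $A\cap\Gamma=\emptyset$. Using $\Pr[|R\cap\Gamma|\ge j]\le(\eu\,x(\Gamma)/j)^j$, their joint probability is at most
\[
\Pr[O_{>t}=B]\cdot x^A\cdot(2\eu/\rho)^{\sigma/2}.
\]
We sum this bound over cells. A cell that has members is determined by $t$, $(s_1,\dots,s_t)$, $B$ and $A$. The sum of $\Pr[O_{>t}=B]$ over $B$ is $1$. Since $\Delta\ge1$, the sum of $x^A$ over $A$ is at most
\[
(4\Delta)^{5\sigma/\Lambda}\sum_{A\subseteq E_{\le t}}\frac{x^A}{(4\Delta)^{|A|}}
\le(4\Delta)^{5\sigma/\Lambda}\exp\Big(\frac{x(E_{\le t})}{4\Delta}\Big)\le\rho^{\sigma/4}\eu^{4\sigma},
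\]
by the assumption on $\Lambda$ and by~\eqref{eq:good}. Also by~\eqref{eq:good}, $t\le\sigma$ and $\sum_{u<t}s_u\le4\sigma$. So for a given $\sigma$ there are at most $\sigma2^{5\sigma}$ choices of $t$ and $(s_1,\dots,s_{t-1})$. The total is at most
\[
\sum_{\sigma\ge1}\sigma\big(32\,\eu^4\sqrt{2\eu}\,\rho^{-1/4}\big)^\sigma\le\sum_{\sigma\ge1}\sigma\,(0.05)^\sigma<\frac1{12}.\qedhere
\]
\end{proof}

By Claims~\ref{cl:pz} and~\ref{cl:survive}, some survivor has weight at least $V/2$. Fix its profile $s$, and let $J$ be the set of levels that are good for $s$. Let $\ch$ consist of all sets $A\subseteq\bigcup_{t\in J}E_t$ that are contained in a survivor with profile $s$ and satisfy $|A_t|\le\lfloor s_t/\Lambda\rfloor$ for all $t\in J$. This is a downward-closed subfamily of $\cf$.

For $A\in\ch$ and $t\in J$, let $\Gamma_t(A)=\{e\in E_t\setminus A: A\cup\{e\}\in\ch\}$. We claim that
\begin{equation}\label{eq:either}
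|A_t|\ge\frac{s_t}{2\Lambda}\qquad\text{or}\qquad x(\Gamma_t(A))\ge\frac{s_t}\rho .
\end{equation}
Since $s_t\ge\Lambda$, the first inequality holds if $|A_t|=\lfloor s_t/\Lambda\rfloor$. Otherwise, take a survivor $S\supseteq A$ with profile $s$. By~\eqref{eq:good} we have $|A_{\le t}|\le5s_t/\Lambda$, so $(s,t,S_{>t},A_{\le t})$ is a cell, and $S$ is a surviving member of it. Its final neighborhood $\Gamma$ therefore has $x(\Gamma)\ge s_t/\rho$. Each $e\in\Gamma$ lies in a survivor with profile $s$ that contains $A_{\le t}\cup S_{>t}\supseteq A$. Hence $\Gamma\subseteq\Gamma_t(A)$, which proves~\eqref{eq:either}.

Now draw $A$ from the Gibbs distribution of $(\ch,\eta x)$. Summing~\eqref{eq:gibbs} over $E_t$ gives $\Ex|A_t|=\eta\,\Ex[x(\Gamma_t(A))]$. By~\eqref{eq:either},
\[
2\,\Ex|A_t|=\Ex\big[|A_t|+\eta\,x(\Gamma_t(A))\big]\ge s_t\min\Big\{\frac1{2\Lambda},\frac\eta\rho\Big\}.
\]
We multiply by $\omega_t$, sum over $t\in J$, and apply~\eqref{eq:goodvalue}.
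\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $z=W/V_*\ge1$, $\Delta=4z$, $\Lambda=40\lambda(z)$ and $\rho=10^{20}\sqrt{\ln(16z)}$. Then $\rho\le10^{20}\lambda(z)$, and $\Lambda\ge\max\{10,20\ln(4\Delta)/\ln\rho\}$.

Suppose first that $V_*\le256\Lambda M$. Let $U=\{e:w_e\ge M/2\}$, and let $\ch$ consist of the subsets of $U$ of size at most one. We have $\sum_{e\in U}(w_e-M/2)x_e\ge\Ex[\max_ev_e]-M/2=M/2$. So the expected Gibbs weight, which is $\sum_{e\in U}w_ex_e/(1+x(U))$, is at least $M/2\ge V_*/(512\Lambda)$.

Otherwise, remove the elements whose weight is zero or exceeds $2M$, and round the other weights down to powers of two. By Claim~\ref{cl:basic}, the order-aware optimum $V$ of the new instance, in any order, is at least $(V_*-2M)/2\ge V_*/4\ge64\Lambda M$. Lemma~\ref{lem:prune} therefore applies, and with $\eta=1$ it gives expected weight $\Omega(V_*/\lambda(z))$.
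\end{proof}

\section{Contention Resolution and Prophet Inequalities}

In this section we derive Results A and B. For Result A it is important that the output distribution in Claim~\ref{cl:gibbs} does not depend on the order. This is what turns a weighted guarantee into a guarantee for every element against every adversary.

\begin{theorem}\label{thm:ocrs}
Suppose that, for every order, $(\cf,x)$ has a $c$-selectable OCRS that knows this order. Then $(\cf,x)$ has an OCRS that is $\frac c{C\lambda(1/c)}$-selectable against every adaptive adversary.
\end{theorem}

\begin{proof}
We may assume that all $x_e$ are positive. The only consequence of the hypothesis that we use is
\begin{equation}\label{eq:exante}
V_*\ge cW\quad\text{for every weight vector }w\ge0 .
\end{equation}
Consider the finite zero-sum game in which one player picks a nonempty downward-closed $\ch\subseteq\cf$ and the other picks an element $e$. The payoff is $\Pr[e\in A]/x_e$, where $A$ has the Gibbs distribution of $(\ch,x)$. Given a distribution $p$ over elements, put $w_e=p_e/x_e$. Then $W=1$ and $V_*\ge c$, so Theorem~\ref{thm:main} gives a response with expected payoff at least $c/(C\lambda(1/c))$. By the minimax theorem, some distribution over families $\ch$ achieves this payoff against every $e$. The scheme draws $\ch$ from it and runs the algorithm of Claim~\ref{cl:gibbs}.
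\end{proof}

As a consequence, the three models cannot be separated on a constraint that has both a good order-aware prophet inequality and a good offline scheme.

\begin{corollary}
Suppose that for every $x\in P_\cf$ there is a $\beta$-selectable scheme that sees the whole active set in advance. Let $c=\beta\,\xaw(\cf)$. Then $\xad(\cf)\ge c/(C\lambda(1/c))$.
\end{corollary}

\begin{proof}
Every two-point instance with $x\in P_\cf$ has $\opt\ge\beta W$, so~\eqref{eq:exante} holds. We apply the resulting OCRS as in \cite{FSZ21}. Given arbitrary distributions, let $x_e$ be the probability that the prophet selects $e$. Call $e$ active if $v_e$ is in its top $x_e$-quantile, breaking ties at random. Then $x\in P_\cf$ and $\opt\le\sum_ex_e\Ex[v_e\mid e\text{ active}]$. Given that $e$ is active, its selection is independent of $v_e$.
\end{proof}

\begin{theorem}\label{thm:prophet}
Let $\cf$ be a constraint on $n\ge2$ elements, and let $\alpha=\xaw(\cf)$. For every two-point instance, one can obtain $\Omega(\alpha/\lambda(n))\cdot\opt$ against an adaptive adversary. For arbitrary distributions, $\xad(\cf)=\Omega(\alpha/\log n)$.
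\end{theorem}

\begin{proof}
In a two-point instance, $V_*\ge\max_ew_ex_e\ge W/n$ and $V_*\ge\alpha\,\opt$. The first statement follows from Theorem~\ref{thm:main} and Claim~\ref{cl:gibbs}.

For the second, replace all values outside $[M/n,2M]$ by zero. By Claim~\ref{cl:basic}, the prophet loses at most $3M$. Round the other values down to powers of two, so that they lie in a set $\mathcal T$ of size $T=O(\log n)$. If a rounded value of $e$ has probability more than $1/T$, it is at most $T\,\Ex[v_e]$, and we replace it by zero as well. Call the resulting values $v'_e$, and their prophet value $\opt'$. Then
\[
\opt\le3M+2T\Phi+2\,\opt'.
\]
By Claim~\ref{cl:basic}, it suffices to obtain $\Omega(\alpha\,\opt'/\log n)$.

Choose each $w_e$ independently and uniformly from $\mathcal T$, and put $x_e=T\Pr[v'_e=w_e]\le1$. Averaged over this choice, the values of the two-point instance $(w,x)$ are distributed as $v'$. So we can fix a choice whose prophet value is at least $\opt'$. Its order-aware optimum $V$ in a non-decreasing order satisfies $V\ge\alpha\,\opt'$.

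Take $\Delta=n$, $\rho=10^{20}$ and $\Lambda=10+\ln(4n)$. If $V<64\Lambda M$, then obtaining $M/2$ suffices. Otherwise Lemma~\ref{lem:prune} applies, since all weights are at most $2M$. In the original instance, call $e$ active if $v'_e=w_e$. This has probability $x_e/T$ and implies $v_e\ge w_e$. By Claim~\ref{cl:gibbs} and the lemma with $\eta=1/T$, we obtain $\Omega(V/\log n)$.
\end{proof}

\section{Known versus Unknown Orders}\label{sec:sep1}

In this section we prove Result C.

\begin{theorem}\label{thm:sep1}
For every large $n$ there is a constraint $\cf$ on $n$ elements with $\xaw(\cf)=\Omega(1)$ and $\xun(\cf)=O(\log\log n/\log n)$. The second bound holds for a binary instance.
\end{theorem}

\subsection{The construction}

Let $k$ be a large even integer, and put
\[
K=k^2,\qquad r=k^3,\qquad N=r^k,\qquad Z=r^{6r}.
\]
The elements are divided into groups $G_g$ of size $N$. We describe two versions together. The \emph{$r$-group version} has $n=rN$ elements and proves Theorem~\ref{thm:sep1}. The \emph{one-group version} has $n=N$ elements and is used in Section~\ref{sec:sep2}. In both, $k=\Theta(\log n/\log\log n)$. For other values of $n$, take the largest possible $k$ and add elements that are feasible only as singletons. This adds at most $M$ to $\opt$, which is harmless by Claim~\ref{cl:basic}.

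A \emph{plan} is a sequence $(g_1,d_1),\dots,(g_h,d_h)$ of group indices $g_i$ and integers $1\le d_i\le k/2$ with $\sum_id_i\le r$. In the $r$-group version, the $g_i$ must be distinct. We write $d[a,b]=\sum_{i=a}^bd_i$.

For each plan we create $n^2$ trees of depth $h$. Each node at depth $i-1$ has $r^{d_i+2}$ children, and each child is labeled by an independent uniform element of $G_{g_i}$. There are at most $r^{2r}$ plans, and each tree has at most $2r^{3r}$ nodes. So the forest has fewer than $Z$ nodes.

A \emph{path} runs from a root to a leaf. A path $P$ is \emph{clean} if the following holds for every other path $P'$ in the same tree. If $a$ is the first depth at which $P$ and $P'$ have different nodes, then for every $b\ge a$ their labels agree on at most
\begin{equation}\label{eq:clean}
4\,d[a,b]/k+2
\end{equation}
of the depths $a,\dots,b$. \emph{A set belongs to $\cf$ if it has at most $K$ elements, or if it is contained in the set of labels of a clean path.}

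We prove three claims. Each holds with probability $1-o(1)$ over the labels as $k\to\infty$, and we fix labels that satisfy all that apply.

\begin{claim}\label{cl:cross}
In the $r$-group version, any two paths in different trees share fewer than $13K$ labels.
\end{claim}

\begin{proof}
In each group that both paths visit, their labels agree independently with probability $1/N$. By a union bound, the claim fails with probability at most $Z^2(r/N)^{13K}=r^{13K-r}$.
\end{proof}

Put $\nu(d)=\frac12Nr^{-d-1}$. A \emph{schedule} consists of a plan, an arrival order, a vector $x\in\{0,\frac1n,\dots,1\}^E$, and sets $I_i\subseteq G_{g_i}$ with $x(I_i)\ge\nu(d_i)$, such that all of $I_i$ arrives before all of $I_{i+1}$. Let each $e$ be active independently with probability $x_e$.

The \emph{walk} on a tree of this plan starts at the root. In step $i$, it selects the first active element of $I_i$ that labels a child of the current node, and moves to the first child with that label. It stops if there is no such element. It \emph{succeeds} if it traverses a clean path. An online algorithm can follow the walk for as long as its selections are feasible, and upon success it selects one active element from every $I_i$.

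\begin{claim}\label{cl:walk}
For every schedule, the walk on a uniformly random tree of its plan succeeds with probability at least $1/8$.
\end{claim}

\begin{proof}
Fix a schedule and a tree, and let both the labels and the active set be random. By Chebyshev's inequality, $I_i$ has at least $\nu(d_i)/2$ active elements, except with probability $4/\nu(d_i)\le8r^{1-k/2}$. In that case, the probability that no child of the current node is labeled by one of them is at most $\exp(-r^{d_i+2}\nu(d_i)/(2N))=\eu^{-r/4}$. So the walk reaches a leaf with probability $1-o(1)$.

Condition on the active set and on the labels of the children of the visited nodes. This fixes the traversed path $P$, and all other labels remain independent and uniform. Fix $a\le b$ and put $j=\lceil4d[a,b]/k\rceil+1$. There are at most $r^{3d[a,b]}$ ways to leave $P$ at depth $a$ and continue to depth $b$. Each agrees with $P$ on $j$ of the depths $a+1,\dots,b$ with probability at most $(r/N)^j\le r^{-3d[a,b]-(k-1)}$. If none does, each has at most $j$ agreements on $a,\dots,b$, which is within~\eqref{eq:clean}. So $P$ is clean except with probability $r^{3-k}$.

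The overall success probability is thus at least $3/4$. Hence, with probability at least $1/2$ over its labels, the tree has success probability at least $1/2$. The $n^2$ trees of the plan are independent. By Hoeffding's inequality, at least a quarter of them have this property, except with probability $\eu^{-n^2/8}$. There are only $2^{O(n\log n)}$ schedules, so a union bound concludes the proof.
\end{proof}

We next bound the prophet. Given distributions, let $\tau$ be as in Claim~\ref{cl:basic}, and define
\[
q_g(d)=\sup\Big\{\theta\ge0:\sum_{e\in G_g}\Pr[v_e\ge\theta]\ge Nr^{-d}\Big\},\qquad \Psi=\max_{\text{plans}}\ \sum_iq_{g_i}(d_i).
\]
By this definition,
\begin{equation}\label{eq:quantile}
\sum_{e\in G_g}\Pr[v_e>q_g(d)]\ \le\ Nr^{-d}\ \le\ \sum_{e\in G_g}\Pr[v_e\ge q_g(d)].
\end{equation}

\begin{claim}\label{cl:prophet}
For all distributions, $\opt\le75(K\tau+\Phi+\Psi)$.
\end{claim}

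\begin{proof}
We begin with a property of the labels, proved by the usual list-recovery argument for random codes. A \emph{segment} is a sequence of consecutive labeled nodes on a path. There are at most $Z^2$ segments. Consider a function $m:E\to\{1,\dots,n\}$ whose average on each group is at most $r^2$. Call a segment \emph{heavy} for $m$ if the product of $m$ over the labels of its nodes exceeds $Z^4$, and \emph{light} otherwise.

This product has expectation at most $r^{2r}\le Z$, so a segment is heavy with probability at most $Z^{-3}$. These events are independent for node-disjoint segments. Hence the probability that some $m$ has $n$ node-disjoint heavy segments is at most $n^nZ^{2n}Z^{-3n}=o(1)$. Assume from now on that no $m$ does.

Now fix distributions. For $e\in G_g$, let the \emph{rarity} $d(e)$ be the least $d\in\{1,\dots,k/2\}$ with $v_e\le q_g(d)$, or $k/2+1$ if there is none. Put $m(e)=\lceil\Ex[r^{d(e)}]\rceil\le n$. By~\eqref{eq:quantile}, the average of $m$ on a group is at most $1+r(k/2+1)\le r^2$.

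Take a maximal family of node-disjoint heavy segments for $m$, and mark their nodes and all ancestors of these nodes. Every path then consists of a marked prefix followed by a light segment, either of which may be empty. The marked prefixes of clean paths give a list $\mathcal L$ of at most $nr+1\le n^2$ feasible sets. This list does not depend on the realized values.

Let $X$ be the maximum, over light segments, of the sum of $d(e)$ over the distinct labels $e$ of the segment. Since the values are independent, $\Ex[r^X]\le Z^2\cdot Z^4$. By Jensen's inequality, $\Ex[X]\le36r$.

A light segment has at most $2X/k$ labels of rarity $k/2+1$. Its other labels can be packed greedily into at most $2X/r+1$ bins, each of total rarity at most $r$. The groups and rarities in a bin form a plan, so the values in a bin add up to at most $\Psi$. Therefore every $S\in\cf$ satisfies
\[
v(S)\le K\tau+\sum_e(v_e-\tau)^++\max_{L\in\mathcal L}\sum_{e\in L}\min\{v_e,\tau\}+\frac{2X}k\tau+\Big(\frac{2X}r+1\Big)\Psi ,
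\]
where the first two terms cover the case $|S|\le K$.

The second term has expectation $K\tau$. For the third, we use $\Ex[\exp(\min\{v_e,\tau\}/\tau)]\le\exp(2\Ex[v_e]/\tau)$. By Jensen's inequality, its expectation is at most $\tau\ln(n^2\eu^{2\Phi/\tau})\le K\tau+2\Phi$. The last two terms have expectation at most $72K\tau+73\Psi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sep1}}

We use the $r$-group version. We first bound the order-aware optimum from below.

\begin{claim}\label{cl:aware}
For all distributions and every order $\pi$, $\opt_\pi\ge\Psi/8$.
\end{claim}

\begin{proof}
Take a plan that attains $\Psi$. For $e\in G_{g_i}$, let $x_e$ be $\Pr[v_e\ge q_{g_i}(d_i)]$ rounded down to a multiple of $1/n$. Let $x_e=0$ in the groups outside the plan. Using an extra coin, declare $e$ active with probability exactly $x_e$, and only when $v_e\ge q_{g_i}(d_i)$. By~\eqref{eq:quantile}, $x(G_{g_i})\ge2r\nu(d_i)-1\ge r\nu(d_i)$.

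We divide time among the groups of the plan by the moving-knife procedure \cite{DS61}. Scan $\pi$ from the last cut until, for some unserved group $g_i$, the scanned elements of $G_{g_i}$ have $x$-mass at least $\nu(d_i)$. Let $I_i$ be these elements, make a cut, and declare $g_i$ served. In each round, every other unserved group $g_j$ loses less than $\nu(d_j)$ of its mass. There are at most $r$ groups, so all are served.

Listing the pairs $(g_i,d_i)$ in the order in which they were served gives another plan, and a schedule for it. By Claim~\ref{cl:walk}, the walk obtains at least $\Psi$ with probability at least $1/8$.
\end{proof}

Claims~\ref{cl:basic}, \ref{cl:prophet} and~\ref{cl:aware} give $\xaw(\cf)=\Omega(1)$.

For the other bound, let every value be $1$ with probability $1/r$ and $0$ otherwise. Then $q_g(1)=1$ for all $g$, so $\opt\ge\Psi/8\ge r/8$. Let the groups arrive one after another in a uniformly random order, with a fixed order inside each group.

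\begin{claim}\label{cl:unaware}
Under this distribution over orders, every order-unaware algorithm has expected value at most $21K$.
\end{claim}

\begin{proof}
We may assume that the algorithm is deterministic. Its first $13K$ selections contribute at most $13K$. Condition on the history up to the last of them. From then on, the selected set $A$ must lie on a clean path. By Claim~\ref{cl:cross}, all such paths belong to one tree. No further element of the current group can be selected, and each later group contributes at most one element, and only if it appears in the plan of this tree. We identify such a group with its depth. These groups still arrive in a uniformly random order.

Call a later group \emph{forced} if, when it starts to arrive, all clean paths that contain $A$ pass through the same node at its depth. Only the label of that node can be selected, and its expected value is $1/r$. So the forced groups contribute at most $1$ in expectation.

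Call the selections in the other later groups \emph{open}. Just before an open selection at depth $i$, two clean paths contain $A$ and first differ at some depth $a\le i$. Their labels agree at every depth at which $A$ has an element. By~\eqref{eq:clean}, for every $b\ge a$, the set $A$ has at most $4d[a,b]/k+2$ elements at depths $a,\dots,b$.

We count the open selections from the bottom of the tree upwards. Let $b_1$ be the depth of the tree. Given $b_j$, consider the open selections at depth at most $b_j$, and stop if there are none. Let $e_j$ be the one made last, let $a_j$ be the depth $a$ associated with it above, and put $b_{j+1}=a_j-1$. All other open selections at depths $a_j,\dots,b_j$ were made before $e_j$. So there are at most $4d[a_j,b_j]/k+3$ open selections at these depths.

If this process has $\ell$ steps, then there are at most $4r/k+3\ell=4K+3\ell$ open selections in total. The elements $e_\ell,\dots,e_1$ increase in both depth and arrival time. A random permutation of at most $r$ objects has an increasing subsequence of length $K$ with probability at most $\binom rK/K!\le(\eu^2/k)^K$. Hence $\Ex[\ell]\le K+1$. Altogether, the expected value is at most $13K+1+4K+3(K+1)\le21K$.
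\end{proof}

So every order-unaware algorithm obtains at most $21K$ on some fixed order, and $\xun(\cf)\le168/k$. This proves Theorem~\ref{thm:sep1}.\qed

\medskip
The same constraint shows that the loss in Theorem~\ref{thm:ocrs} is needed. The vector $x$ used here lies outside $P_\cf$.

\begin{corollary}\label{cor:tight}
For arbitrarily small $c$, there is a pair $(\cf,x)$ that has a $c$-selectable OCRS for every known order, while every order-unaware OCRS has selectability $O(c/\lambda(1/c))$.
\end{corollary}

\begin{proof}
Take $x_e=1/r$ for all $e$, and any weights $w$. By~\eqref{eq:quantile}, at most $N/r^2$ elements of $G_g$ have weight above $q_g(3)$. Four plans suffice to contain all the pairs $(g,3)$. Hence
\[
rW=\sum_ew_e\le N\sum_gq_g(3)+\frac Nr\max_ew_e\le N(4\Psi+\Phi).
\]
By Claims~\ref{cl:basic} and~\ref{cl:aware}, $\opt_\pi\ge cW$ for all $w$ and $\pi$, where $c=r/(33N)$. For each fixed $\pi$, the minimax theorem gives a $c$-selectable OCRS. On the other hand, an order-unaware $c'$-selectable OCRS selects at least $c'N$ active elements in expectation. By Claim~\ref{cl:unaware}, $c'\le21K/N=O(c/k)$. Finally, $\lambda(1/c)=\Theta(k)$.
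\end{proof}

\section{Unknown versus Adaptive Orders}\label{sec:sep2}

In this section we prove Result D. With one group, the algorithm can choose its plan without knowing the order. An adaptive adversary, however, can withhold the elements that it needs next.

\begin{theorem}\label{thm:sep2}
For every large $n$ there is a constraint $\cf$ on $n$ elements with $\xun(\cf)=\Omega(1)$ and $\xad(\cf)=O(\log\log n/\log n)$. The second bound holds for a binary instance.
\end{theorem}

\begin{proof}
We use the one-group version and drop the group index.

\begin{claim}\label{cl:onegroup}
For all distributions, some order-unaware algorithm obtains at least $\Psi/16$ on every fixed order.
\end{claim}

\begin{proof}
Let $d\le k/2$ maximize $q(d)/d$, and put $h=\lfloor r/d\rfloor$. Then $\Psi\le rq(d)/d\le2hq(d)$. Use the plan that repeats $d$ exactly $h$ times. Define $x$ and the active elements as in Claim~\ref{cl:aware}, so that $x(E)\ge2r\nu(d)-1\ge r(\nu(d)+1)$.

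Form $I_1,\dots,I_h$ online, closing each set as soon as its mass reaches $\nu(d)$. Each has mass below $\nu(d)+1$, so all $h$ sets are completed. For every fixed order, they form a schedule that does not depend on the tree. The algorithm draws a uniformly random tree of the plan and follows the walk. By Claim~\ref{cl:walk}, it obtains at least $hq(d)/8$ in expectation.
\end{proof}

Claims~\ref{cl:basic}, \ref{cl:prophet} and~\ref{cl:onegroup} give $\xun(\cf)=\Omega(1)$. Now let every value be $1$ with probability $1/r$ and $0$ otherwise. Then $\opt\ge\Psi/16\ge r/16$.

\begin{claim}\label{cl:adaptive}
There is an adaptive adversary against which every algorithm obtains $O(K)$ in expectation.
\end{claim}

\begin{proof}
Let $A$ be the selected set, and let $z(A)$ be the number of clean paths whose labels include $A$. While more than $\sqrt n$ elements remain, the adversary presents a remaining element $e$ that minimizes $z(A\cup\{e\})$. A path has at most $r$ labels, so $z(A\cup\{e\})\le rz(A)/\sqrt n=r^{1-k/2}z(A)$. We have $z(\emptyset)\le r^{6r}$, and $z(A)\ge1$ whenever $|A|>K$. So the algorithm makes at most $\max\{K,6r/(k/2-1)\}\le13K$ selections in this phase.

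Condition on this phase, and let $U$ be the set of remaining elements. Their values still have the original distribution. The later reward is thus at most the prophet value of the instance in which all values outside $U$ are zero. In that instance, $\tau\le1$ and $\Phi\le1$. Also $\Psi=0$, because $|U|/r<\sqrt n\le Nr^{-d}$ for all $d\le k/2$. By Claim~\ref{cl:prophet}, the expected later reward is at most $75(K+1)$.
\end{proof}

Hence $\xad(\cf)=O(K/r)=O(1/k)$.
\end{proof}

\section{Open Problems}

For arbitrary distributions, the largest possible value of $\xaw(\cf)/\xad(\cf)$ lies between $\Omega(\log n/\log\log n)$ and $O(\log n)$, and we do not know where. For contention resolution, Corollary~\ref{cor:tight} uses a vector outside $P_\cf$. If $c$-selectable order-aware schemes exist for all $x\in P_\cf$, the loss in Theorem~\ref{thm:ocrs} might be a constant independent of $c$.

Our reductions do not cover the almighty adversary of \cite{FSZ21}, who sees all values and coin flips in advance. Does constant selectability for known orders imply constant selectability against this adversary as well? Finally, can the family in Lemma~\ref{lem:prune} be constructed and sampled efficiently, given an efficient order-aware algorithm?

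\end{document}
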